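\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\Sphere}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\std}{\mathrm{std}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Wh}{Wh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Unknotting symplectic submanifold fillings by holomorphic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhou's theorem that, for $n\ge 2$, every symplectic filling of the standard $\Sphere^{2n-1}\subset\Sphere^{2n+1}$ inside the standard symplectic ball is smoothly unknotted. The proof uses one moduli space of closed holomorphic spheres, each crossing the filling exactly once. It needs neither punctured curves nor Floer theory.
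\end{abstract}
\maketitle

\section{Introduction}
A contact manifold can determine the topology of the symplectic manifolds that it bounds. The basic example is the standard sphere. Its exact fillings are balls, by Gromov and McDuff \cite{Gromov,McDuff90} in dimension $4$ and by the Eliashberg--Floer--McDuff theorem \cite{McDuff91} in higher dimensions. The proof in \cite{McDuff91} sweeps out the filling by holomorphic spheres, and this method was later extended to many other contact manifolds \cite{OV,BGZ}. This note concerns the relative problem, in which a contact submanifold is filled inside a given filling of the ambient manifold.

Let $\disk^{n+1}\subset \C^n\times\C$ be the closed unit ball, and let $\Sphere^{2n-1}=\Sphere^{2n+1}\cap(\C^n\times\{0\})$. A \emph{symplectic filling} of $\Sphere^{2n-1}$ in $(\disk^{n+1},\omega_{\std})$ is a compact symplectic submanifold $W$ that meets $\Sphere^{2n+1}$ transversely, with $W\cap\Sphere^{2n+1}=\partial W=\Sphere^{2n-1}$. As in \cite{Zhou}, it is called \emph{smoothly unknotted} if the completed pair $(\C^{n+1},\widehat W)$ is diffeomorphic to $(\C^{n+1},\C^n\times\{0\})$. Casals asked whether for $n=2$ such a pair is always symplectically standard, see \cite[Question 1.1]{Zhou}. Zhou settled the smooth version of the question in all dimensions.

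\begin{theorem}[{\cite[Theorem 1.2]{Zhou}}]\label{thm:main}
For $n\ge 2$, every symplectic filling $W$ of $(\Sphere^{2n-1},\xi_{\std})\subset(\Sphere^{2n+1},\xi_{\std})$ in $(\disk^{n+1},\omega_{\std})$ is smoothly unknotted.
\end{theorem}

The difficulty is to show that the complement of $W$ is a homotopy circle. The proof in \cite{Zhou}, which is the only earlier one known to us, probes the complement with holomorphic planes that are disjoint from $W$. The planes come from a comparison of linearized contact homology with $S^1$-equivariant symplectic cohomology. Siefring's intersection theory keeps them away from $W$, and a holomorphic foliation controls their homology classes.

We use curves that cross $W$ instead. In $\C^n\times\CP^1$, a holomorphic sphere in the class of the second factor meets $\widehat W$ once and the divisor at infinity once. Placing these two points at $0$ and $\infty$ gives a proper map of degree one
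\[
\cM\times\C^*\longrightarrow \C^{n+1}\setminus\widehat W ,
\]
where $\cM$ is the moduli space. Sliding outward along $\C^*$ pushes this map out of the ball, into a region where the complement is visibly a homotopy circle. A map of degree one is surjective on $\pi_1$ and on the homology of every covering space, so the whole complement is a homotopy circle. Nothing about the topology of $\cM$ has to be known.

The moduli space and the degree argument are adapted from McDuff \cite{McDuff91}, in the form given by Barth, Geiges and Zehmisch \cite[\S 2]{BGZ}, who also pass to coverings. Spheres that meet a submanifold filling once appear in \cite[\S 6]{Zhou}, where they are used to study the filling itself, and a footnote there suggests that spheres should also give information about complements. What we add is the observation that these crossing spheres, punctured along $W$, determine the homotopy type of the complement. The passage from the complement to unknottedness is classical and goes back to Levine \cite{Levine}. We use no result of \cite{Zhou}, and we do not discuss the theorems on general $V\times\disk$ stated there.

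In \S\ref{s2} we set up the compactification. The degree one map is constructed in \S\ref{s3}, using only standard facts about closed holomorphic spheres. In \S\ref{s4} we determine the complement and prove Theorem~\ref{thm:main}.

\section{The filling pair and its partial compactification}\label{s2}
We write $(z,w)$ for points of $\C^n\times\C$, and $B$ for the interior of $\disk^{n+1}$.

\subsection{The boundary}
If the definition of a filling requires the Liouville field to be tangent to $W$ near $\partial W$, then $W$ coincides with $\C^n\times\{0\}$ near $\partial W$. The following lemma reduces the general case to this one.

\begin{lemma}\label{lem:flat}
After an isotopy that does not change the diffeomorphism type of $(\disk^{n+1},W)$, we may assume that the symplectic filling $W$ coincides with $\C^n\times\{0\}$ near $\Sphere^{2n+1}$.
\end{lemma}
\begin{proof}
By transversality, the projection $W\to\C^n$ is a local diffeomorphism along $\partial W$. So near $\partial W$ the filling is a graph $w=g(z)$, with $g=0$ on $\{|z|=1\}$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ that is $0$ near $0$ and $1$ on $[1,\infty)$, and put $h(z)=\chi((1-|z|)/\delta)\,g(z)$. On the shell $1-\delta\le |z|\le 1$, both $g$ and its derivatives tangent to the spheres $|z|=\mathrm{const}$ are $O(\delta)$. Hence $\rd h=a\,\rd|z|+O(\delta)$ there, with $a$ bounded independently of $\delta$, and so $\rd h\wedge\rd\bar h=O(\delta)$. The graph of $h$ is therefore symplectic for small $\delta$. The graphs of $(1-t)g+th$ stay in the ball, are transverse to its boundary, and give the isotopy.
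\end{proof}

From now on $W$ is as in Lemma~\ref{lem:flat}. Its completion
\[
\widehat W=W\cup\{(z,0):|z|\ge 1\}
\]
is a properly embedded symplectic submanifold of $\C^{n+1}$.

\subsection{Three hypersurfaces}
Let $X=\C^n\times\CP^1$, where $\CP^1=\C\cup\{\infty\}$, and let $J_0$ be its standard complex structure. We give $X$ the symplectic form $\omega=\omega_{\std}\oplus\sigma$, where $\sigma$ is an area form on $\CP^1$ that is standard on $\{|w|\le 1\}$. Then
\[
\widehat W,\qquad Z_2=\C^n\times\{2\},\qquad Z_\infty=\C^n\times\{\infty\}
\]
are pairwise disjoint, properly embedded symplectic submanifolds of codimension $2$.

The group $H_2(X;\Z)\cong\Z$ is generated by the class $A$ of the \emph{vertical spheres} $v_z(\zeta)=(z,\zeta)$, and $c_1(A)=2$. Computing with a vertical sphere with $|z|>1$ gives
\begin{equation}\label{eqn:int}
A\cdot\widehat W=A\cdot Z_2=A\cdot Z_\infty=1.
\end{equation}

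We call an $\omega$-compatible almost complex structure $J$ on $X$ \emph{admissible} if $J=J_0$ on $X\setminus B$ and $J(T\widehat W)=T\widehat W$. To construct one, choose compatible complex structures on $T\widehat W$ and on its symplectic orthogonal complement, both standard outside a compact subset of $B$, and extend their sum over $B$. All three hypersurfaces are $J$-complex when $J$ is admissible.

\section{Holomorphic spheres}\label{s3}
\subsection{Standard facts}
A \emph{$J$-sphere} is a $J$-holomorphic map $\CP^1\to X$. We use the following three facts for $\omega$-compatible almost complex structures.
\begin{enumerate}
\item[(F1)] \emph{Positivity of intersections} \cite[Proposition 7.1]{CM}. Let $Z$ be a properly embedded $J$-complex submanifold of real codimension $2$, and let $u$ be a $J$-sphere not contained in $Z$. Then $u^{-1}(Z)$ is finite. Each of its points contributes a positive integer to $[u]\cdot Z$, and contributes $1$ exactly when the intersection is transverse.
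\item[(F2)] \emph{Transversality} \cite[Theorem 3.1.6, Remark 3.2.3]{MS}. Let $U\subset X$ be open and relatively compact. After a generic change of $J$ in $U$, every simple $J$-sphere meeting $U$ is regular, meaning that its linearized Cauchy--Riemann operator is onto. The regular simple $J$-spheres in the class $A$ form an oriented manifold of dimension $\dim X+2c_1(A)$, on which evaluation is smooth.
\item[(F3)] \emph{Gromov compactness} \cite[Theorem 5.3.1]{MS}. Suppose that $A$ is not a sum of two or more classes of positive area. Then every sequence of $J$-spheres in the class $A$ with images in a fixed compact set has a subsequence that converges in $C^\infty$ after reparametrization.
\end{enumerate}
Since $A$ generates $H_2(X;\Z)$, the hypothesis of (F3) holds, and every $J$-sphere in the class $A$ is simple.

\subsection{Spheres in the class $A$}
\begin{lemma}\label{lem:spheres}
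Let $J$ be admissible and let $u$ be a $J$-sphere in the class $A$.
\begin{enumerate}
\item The preimage under $u$ of each of $\widehat W$, $Z_2$, $Z_\infty$ is a single point, at which the intersection is transverse.
\item If $u$ avoids $B$, or if $u$ meets $\{|z|>1\}$, then $u$ is a reparametrization of a vertical sphere.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{eqn:int}, $u$ meets all three hypersurfaces. They are disjoint, so $u$ is contained in none of them. Now apply (F1) and \eqref{eqn:int}.

(2) If $u$ avoids $B$, it is $J_0$-holomorphic. Its $\C^n$-component is then constant, and its $\CP^1$-component is a holomorphic map of degree one. Suppose next that $u$ meets $\{|z|>1\}$. The function $|z\circ u|^2$ is subharmonic where it exceeds $1$, so the set where it attains its maximum is open and closed. Thus it is constant, and $u$ avoids $B$.
\end{proof}

\begin{lemma}\label{lem:regular}
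There is an admissible $J$ for which every $J$-sphere in the class $A$ is regular.
\end{lemma}
\begin{proof}
Start with any admissible structure and apply (F2) with $U=B\setminus\widehat W$. The resulting $J$ is still admissible. Let $u$ be a $J$-sphere in the class $A$. If $u$ meets $B$, then it meets $U$, because only one point is mapped to $\widehat W$. So $u$ is regular. If $u$ avoids $B$, it is vertical, and $J$ agrees with $J_0$ to infinite order along it. The linearized operator is then the Dolbeault operator of $\mathcal O^{\oplus n}\oplus\mathcal O(2)$, which is onto.
\end{proof}

\subsection{The evaluation map}
Recall that the degree of a proper smooth map between oriented manifolds of equal dimension, without boundary and with connected target, is the signed number of preimages of any regular value.

\begin{proposition}\label{prop:ev}
There are a connected oriented $2n$-manifold $\cM$ without boundary and a proper smooth map of degree one
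\[
\ev:\cM\times\C\to\C^{n+1}\qquad\text{such that}\qquad \ev^{-1}(\widehat W)=\cM\times\{0\}.
\]
\end{proposition}
\begin{proof}
Fix $J$ as in Lemma~\ref{lem:regular}. By (F2), the $J$-spheres in the class $A$ form an oriented manifold of dimension $2n+6$. Let $\cM'$ be the subset defined by
\[
u(0)\in\widehat W,\qquad u(2)\in Z_2,\qquad u(\infty)\in Z_\infty .
\]
These conditions are cut out transversely. Indeed, $u$ is transverse to the three hypersurfaces by Lemma~\ref{lem:spheres}(1), and an infinitesimal reparametrization can move the points $0,2,\infty$ independently. So $\cM'$ is an oriented manifold of dimension $2n$. Lemma~\ref{lem:spheres}(1) also shows that $u^{-1}(Z_\infty)=\{\infty\}$ and $u^{-1}(\widehat W)=\{0\}$ for $u\in\cM'$. Hence $\ev(u,\zeta)=u(\zeta)$ defines a smooth map $\cM'\times\C\to\C^{n+1}$ with $\ev^{-1}(\widehat W)=\cM'\times\{0\}$.

\emph{Properness.} Suppose that $u_k(\zeta_k)$ converges in $\C^{n+1}$, where $(u_k,\zeta_k)\in\cM'\times\C$. We pass to subsequences without comment. By Lemma~\ref{lem:spheres}(2), the images of the $u_k$ lie in a fixed compact set $\{|z|\le r\}\times\CP^1$. By (F3), there are M\"obius transformations $\phi_k$ such that $u_k\circ\phi_k$ converges to a $J$-sphere $v$. The points $\phi_k^{-1}(0)$, $\phi_k^{-1}(2)$, $\phi_k^{-1}(\infty)$ converge, and their limits are distinct because $v$ maps them into three disjoint hypersurfaces. So the $\phi_k$ converge to a M\"obius transformation, and the $u_k$ converge to some $u\in\cM'$. Finally, $\zeta_k$ converges to some $\zeta\in\CP^1$. Since $u(\zeta)=\lim u_k(\zeta_k)\notin Z_\infty$, we have $\zeta\in\C$.

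\emph{Degree.} For $|z|>1$ the vertical sphere $v_z$ belongs to $\cM'$. By Lemma~\ref{lem:spheres}(2), these are the only elements of $\cM'$ that meet $\{|z|>1\}$, since a M\"obius transformation fixing $0,2,\infty$ is the identity. So $\ev$ is a diffeomorphism over $\{|z|>1\}\times\C$, with inverse $(z,w)\mapsto(v_z,w)$. Let $\cM$ be the component of $\cM'$ containing the connected family $\{v_z\}_{|z|>1}$. The restriction of $\ev$ to $\cM\times\C$ is proper, and has degree one for a suitable orientation of $\cM$.
\end{proof}

\section{Topology of the complement}\label{s4}
\subsection{The homotopy type}
We recall two standard properties of degree one maps, cf.\ \cite[\S 2]{BGZ}.

\begin{lemma}\label{lem:degree}
Let $f:P\to Q$ be a proper smooth map of degree one between connected oriented manifolds without boundary. Then $f$ is surjective on $\pi_1$ and on integral homology.
\end{lemma}
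\begin{proof}
Let $Q'\to Q$ be the covering associated with the subgroup $f_*\pi_1(P)$. Then $f$ lifts to a proper map $f':P\to Q'$. Sort the finitely many preimages of a regular value $q\in Q$ by their images under $f'$. This gives $1=\sum_{q'}\deg f'$, where $q'$ runs over the points above $q$. So the covering has one sheet.

By Poincar\'e duality, every homology class of $Q$ has the form $[Q]\frown a$, where $a$ is a compactly supported cohomology class and $[Q]$ is the locally finite fundamental class. Since $f$ is proper and $f_*[P]=[Q]$, this class equals $f_*([P]\frown f^*a)$.
\end{proof}

Put
\[
E=\C^{n+1}\setminus\widehat W,\qquad E_0=E\setminus\disk^{n+1}\cong(1,\infty)\times(\Sphere^{2n+1}\setminus\Sphere^{2n-1}).
\]
The manifold $E$ is connected, as $\widehat W$ has codimension $2$. The linking number $\lk:\pi_1(E)\to\Z$ sends a loop to the intersection number of $\widehat W$ with a disk in $\C^{n+1}$ spanning the loop. Since $\Sphere^{2n+1}\setminus\Sphere^{2n-1}\cong\Int\disk^n\times\Sphere^1$, the space $E_0$ is homotopy equivalent to a circle, and $\lk$ maps $\pi_1(E_0)$ isomorphically onto $\Z$.

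\begin{proposition}\label{prop:circle}
The inclusion $E_0\hookrightarrow E$ is a homotopy equivalence. In particular, $E\simeq\Sphere^1$ and $\lk:\pi_1(E)\to\Z$ is an isomorphism.
\end{proposition}
\begin{proof}
Let $P=\cM\times\C^*=\ev^{-1}(E)$. By Proposition~\ref{prop:ev}, $P$ is connected and the restriction $f:P\to E$ of $\ev$ is proper of degree one. The compact set $\ev^{-1}(\disk^{n+1})$ lies in $\cM\times\{|\zeta|<R\}$ for some $R$. Retracting $\C^*$ onto the circle $\{|\zeta|=R\}$, we see that
\begin{equation}\label{eqn:push}
f:P\to E\ \text{ is homotopic to a map with image in }E_0 .
\end{equation}
By \eqref{eqn:push} and Lemma~\ref{lem:degree}, the homomorphism $\pi_1(E_0)\to\pi_1(E)$ is surjective. It is injective because its composition with $\lk$ is injective.

Let $\widetilde E\to E$ be the universal covering. By the previous paragraph, the preimage $\widetilde E_0$ of $E_0$ is the universal cover of $E_0$, so it is contractible. Let $\widetilde P\to P$ be the pullback of $\widetilde E\to E$ by $f$. It is connected because $f$ is surjective on $\pi_1$. The induced map $\widetilde f:\widetilde P\to\widetilde E$ is again proper of degree one, so it is surjective on homology by Lemma~\ref{lem:degree}. On the other hand, the homotopy in \eqref{eqn:push} lifts to a homotopy from $\widetilde f$ to a map with image in $\widetilde E_0$. Thus $\widetilde f$ induces zero on $H_k$ for every $k>0$.

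It follows that $H_k(\widetilde E;\Z)=0$ for all $k>0$. By the Hurewicz theorem, all homotopy groups of $\widetilde E$ vanish. So $E_0\hookrightarrow E$ induces isomorphisms on all homotopy groups, and Whitehead's theorem completes the proof.
\end{proof}

\begin{remark}
Some control of the universal cover is necessary. There are nontrivial higher-dimensional knots with infinite cyclic group \cite{KervaireKnots}, and their complements have the same $\pi_1$ and the same integral homology as a circle. The argument in \cite[\S 5]{Zhou} compares only $\pi_1$ and integral homology before invoking the Hurewicz and Whitehead theorems. Proposition~\ref{prop:circle} supplies the additional input needed at that step for Theorem~\ref{thm:main}.
\end{remark}

\subsection{Unknotting}
As in \cite{Zhou}, the conclusion now follows from the classification of fillings of the sphere and from high-dimensional topology. We use the following two classical theorems.
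\begin{enumerate}
\item[(T1)] For $n\ge 2$, every connected exact filling of $(\Sphere^{2n-1},\xi_{\std})$ is diffeomorphic to $\disk^n$. This is \cite[Theorem 1.5]{McDuff91} for $n\ge 3$, and \cite{Gromov}, \cite[Theorem 1.7]{McDuff90} for $n=2$.
\item[(T2)] Let $C$ be a compact smooth cobordism of dimension at least $6$ from $C_-$ to $C_+$ that restricts to a product cobordism from $\partial C_-$ to $\partial C_+$. Suppose that both inclusions $C_\pm\hookrightarrow C$ are homotopy equivalences and that $\pi_1(C)\cong\Z$. Then $C$ is diffeomorphic to $C_-\times[0,1]$ relative to $C_-$. This is the $s$-cobordism theorem \cite{KervaireS,Milnor}, in its form for manifolds with boundary, together with $\Wh(\Z)=0$ \cite{Higman}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The standard Liouville form makes $W$ an exact filling of $(\Sphere^{2n-1},\xi_{\std})$. It has no closed components by Stokes' theorem, so it is connected. By (T1), $W\cong\disk^n$. In particular its normal bundle is trivial. Choose a closed tubular neighborhood $N\cong W\times\disk$ of $W$ in $\disk^{n+1}$ with $N\cap\Sphere^{2n+1}=\Sphere^{2n+1}\cap\{|w|\le\epsilon\}$.

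Let $C$ be the closure of $\disk^{n+1}\setminus N$. It is a deformation retract of $E$, and its boundary is the union of
\[
C_-=W\times\Sphere^1\qquad\text{and}\qquad C_+=\Sphere^{2n+1}\cap\{|w|\ge\epsilon\}\cong\disk^n\times\Sphere^1 .
\]
Each of $C_\pm$ deformation retracts to a circle of linking number $\pm1$. By Proposition~\ref{prop:circle}, both inclusions $C_\pm\hookrightarrow C$ are homotopy equivalences. Regard a collar of $\partial C_+=\partial C_-$ in $C_+$ as the side of a cobordism from $C_-$ to the rest of $C_+$. Since $\dim C=2n+2\ge 6$, we may apply (T2). We obtain a diffeomorphism
\[
C\setminus C_+\cong\Int W\times\Sphere^1\times[0,1)
\]
that is the identity on $\Int W\times\Sphere^1$. So $B$ is obtained from $\Int W\times\disk$ by attaching an open collar to its boundary, and therefore
\[
(B,\Int W)\cong(\Int W\times\C,\ \Int W\times\{0\})\cong(\C^{n+1},\C^n\times\{0\}).
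\]
Finally, $W$ is linear near $\Sphere^{2n+1}$, so a radial stretching identifies $(B,\Int W)$ with $(\C^{n+1},\widehat W)$.
\end{proof}

\begin{remark}
The coordinates $(z,w)$ were needed only near $\Sphere^{2n+1}$ and outside the ball. About the ball itself we used only that it is exact and contractible. By (T1), the proof therefore applies with $\disk^{n+1}$ replaced by any connected exact filling of $(\Sphere^{2n+1},\xi_{\std})$, whose completion is standard outside a compact set. This is the extension noted in \cite[Remark 1.3]{Zhou}.
\end{remark}

\end{document}
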